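\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\z}{\mathbb Z}
\newcommand{\q}{\mathbb Q}
\newcommand{\re}{\mathbb R}
\newcommand{\s}{\mathbb S}
\newcommand{\D}{\mathbb D}
\newcommand{\cL}{\mathcal L}
\newcommand{\zl}{\z_{(\cL)}}
\newcommand{\lo}{\longrightarrow}
\newcommand{\sm}{\setminus}
\newcommand{\step}[1]{\medskip\noindent{\bf(#1)}\quad}

\title{Acyclic resolutions in Euclidean spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Levin proved that a compactum of rational cohomological dimension $\le n$, $n\ge2$, is a $\q$-acyclic image of a compactum $Z$ of $\dim\le n$. We show that $Z$ can be found in $\re^{n+3}$. For the integers localized at a non-empty set of primes with least element $p$, we show that $Z$ can be found in $\re^m$ with $m=n+2+\lceil (n-1)/(p-1)\rceil$, and that this value of $m$ is the best possible for all $n\geq 2$ and $p$.

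\medskip
\noindent{\bf AMS Classification}\quad 55M10, 54F45; 57Q35

\noindent{\bf Keywords}\quad Cohomological dimension, acyclic resolution, embedding
\end{abstract}

\section{Introduction}

For a compactum (a compact metric space) $X$ and an abelian group $G$, the inequality $\dim_GX\le n$ means that $\check H^{n+1}(X,A;G)$ vanishes for all closed $A\subset X$. A \emph{$G$-acyclic resolution} of $X$ is a map from a compactum onto $X$ whose fibers have no reduced \v Cech cohomology with coefficients in $G$. By the Vietoris--Begle theorem such maps induce isomorphisms in cohomology with coefficients in $G$ and are closed under composition.

The subject begins with the Edwards--Walsh theorem \cite{walsh}, which represents a compactum of $\dim_\z\le n$ as a cell-like image of a compactum of $\dim\le n$. Dranishnikov obtained $n$-dimensional resolutions for $\z_p$ and $(n+1)$-dimensional resolutions for the subrings of $\q$, see \cite{dr}. Levin extended the latter result to all groups \cite{l1}, and then to all groups at once \cite{l2}. For a set of primes $\cL$ let $\zl\subset\q$ be the ring in which the primes outside $\cL$ are inverted, so that $\z_{(\emptyset)}=\q$. For these rings Levin removed the extra dimension.

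\begin{theorem}[\cite{l3}]\label{levin}
If $X$ is a compactum and $\dim_{\zl}X\le n$, $n\ge2$, then $X$ has a $\zl$-acyclic resolution $r:Z\lo X$ with $\dim Z\le n$.
\end{theorem}

See \cite{rt} for other proofs of the $n$-dimensional resolution theorems. The Menger--N\"obeling theorem places $Z$ in $\re^{2n+1}$, and we know of no better general bound in the literature. The ambient dimension matters because, for $Z\subset\re^m$, shrinking the fibers of $r$ to points embeds $X$ in an acyclic image of the sphere $\s^m$. Our purpose is to find the smallest $m$ that can be required in Theorem \ref{levin}. For a prime $p$ put
$$m(n,p)=n+2+\Big\lceil\frac{n-1}{p-1}\Big\rceil .$$
Thus $m(n,2)=2n+1$, the number $m(n,3)$ is about $3n/2$, and $m(n,p)=n+3$ for $p\ge n\geq 2$.

\begin{theorem}\label{main}
Let $X$ be a compactum with $\dim_{\zl}X\le n$, $n\ge2$. Put $m=m(n,\min\cL)$ if $\cL\ne\emptyset$ and $m=n+3$ if $\cL=\emptyset$. Then $X$ has a $\zl$-acyclic resolution $r:Z\lo X$ with $\dim Z\le n$ and $Z\subset\re^m$.
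\end{theorem}

A $\zl$-acyclic map is $\z_p$-acyclic for $p\in\cL$. Hence the next theorem shows that $m$ is optimal for every non-empty $\cL$, even if $X$ is a polyhedron and $\dim Z$ is not restricted.

\begin{theorem}\label{sharp}
Let $n\ge2$.

{\rm(i)} Let $p$ be a prime and let $K$ be the join of $n+1$ sets of $2p-1$ points each. If a compactum in $\re^m$ admits a $\z_p$-acyclic map onto $K$, then $m\ge m(n,p)$.

{\rm(ii)} There is a finite $n$-dimensional complex which is not a $\q$-acyclic image of a compactum in $\re^{n+1}$.
\end{theorem}

The compacta having a $G$-acyclic resolution of $\dim\le n$ are characterized in \cite{l3} in terms of the Bockstein basis of $G$. We can now add the ambient dimension to that description.

\begin{theorem}\label{groups}
Let $n\ge2$, let $G$ be an abelian group which is not a vector space over $\q$, and let $p$ be the least prime such that multiplication by $p$ is not an automorphism of $G$. The following are equivalent:

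{\rm(a)} every compactum having a $G$-acyclic resolution of $\dim\le n$ has one of $\dim\le n$ lying in $\re^m$;

{\rm(b)} $m\ge m(n,p)$.
\end{theorem}

\begin{proof}
Let $\cL$ consist of the primes $\ge p$. Then $G$ is a $\zl$-module, so $\zl$-acyclic maps are $G$-acyclic. Applying Theorem \ref{main} to the domain of a given resolution we see that (b) implies (a).

Let $H$ be a reduced integral \v Cech cohomology group of a $G$-acyclic compactum. By the universal coefficient theorem the derived tensor product $H\otimes^LG$ vanishes. Hence $(H\otimes^L\z_p)\otimes_{\z_p}(G\otimes^L\z_p)=0$. The second factor is non-zero, so the first is zero. Thus $G$-acyclic maps are $\z_p$-acyclic, and (a) implies (b) by Theorem \ref{sharp}.
\end{proof}

For rational coefficients our bounds differ by one, and we do not decide between them.

\begin{problem}
Can $n+3$ be replaced by $n+2$ in Theorem \ref{main} when $\cL=\emptyset$?
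\end{problem}

By Theorem \ref{sharp}, a resolution of the $n$-dimensional Menger compactum lying in $\re^{n+2}$ cannot be $\z_p$-acyclic for any prime $p$.

Theorem \ref{levin} is used in the proof of Theorem \ref{main} to pass to the case $\dim X\le n$. For the rest of the proof, the closest earlier work known to us is Avramidi's theorem \cite{av} that a finite classifying space of a duality group of dimension $d>2$ is rationally equivalent to a $(d+3)$-manifold. His construction rests on equivariant rational Moore spaces, and Proposition \ref{functor} plays a similar part here. That proposition uses the classical method of splitting a suspension by power maps, cf.\ \cite{hol}. Proposition \ref{split} adapts codimension one surgery, cf.\ \cite{br}, to manifolds with arbitrary fundamental groups. The inverse sequence in Section 3 is a simplicial form of Pasynkov's partial products \cite{pas}. In Section 4, the use of $p$-fold deleted products goes back to van Kampen and Wu \cite{wu}, and the use of chessboard complexes to \v Zivaljevi\'c and Vre\'cica \cite{zv}.

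\section{Preliminaries}

In this section we fix an odd prime $p$ and integers $s\ge1$ and $n$ with $2\le n\le(p-1)s+1$. Put
$$R=\z[1/(p-1)!],\qquad t=s+1,\qquad m=n+s+2\le ps+3 .$$
Unless indicated otherwise, homology, cohomology and acyclicity refer to the coefficients $R$. A map is \emph{$u$-connected} if it is bijective on $\pi_i$ for $i<u$ and surjective on $\pi_u$. A \emph{bouquet} is the $R$-localization of a finite (possibly empty) wedge of $t$-spheres. We realize it as a telescope of finite wedges. The cone over $W$ is denoted by $cW$.

Manifolds are piecewise linear, and regular neighborhoods meet the boundary regularly. Besides general position and the theory of regular neighborhoods \cite{hud}, we need three theorems.

\smallskip
(A) (Hudson \cite[Chapter VIII]{hud}) Let $X$ be a $d$-manifold, not necessarily compact, and let $j\le d-3$. If $(X,\partial X)$ is $(2j-d+1)$-connected, then every map $(\D^j,\partial\D^j)\lo(X,\partial X)$ is homotopic, as a map of pairs, to a proper embedding.

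(B) (Wall \cite{wall2}) Let $B$ be a compact connected $d$-dimensional cobordism from $S$ to $A$ which is a product along $\partial S$. If $(B,S)$ is $u$-connected and $u\le d-4$, then $B$ has a handle decomposition on $S$ without handles of index $\le u$.

(C) (Cohen \cite{co}) Let $g:N\lo K$ be a simplicial map from a compact $m$-manifold to a complex, and let $D_\sigma$ be the dual cone of a simplex $\sigma\in K$. Then $g^{-1}(D_\sigma)$, if non-empty, is a manifold of dimension $m-\dim\sigma$. Its boundary is the union of $g^{-1}(D_\sigma)\cap\partial N$ and the sets $g^{-1}(D_\tau)$, $\tau>\sigma$. It deformation retracts to the preimage of the barycenter of $\sigma$.

\smallskip
Let $U$ be the complement of a subpolyhedron in a compact polyhedron. We call $U$ \emph{admissible} if $H^*_c(U;\z)$ is free and concentrated in degree $n$. Let $U^+$ be the one-point compactification of $U$ and put
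$$\Gamma(U)={\rm Map}_*(U^+,\Omega^\infty\Sigma^\infty\s^{m-2}).$$
This is a contravariant functor of the pointed space $U^+$. Like every such functor, it is covariant for open inclusions and contravariant for proper maps.

\begin{proposition}\label{functor}
There is a contravariant functor $F(U)$ of $U^+$, defined for admissible $U$ and taking values in pointed spaces, with the following properties.

{\rm(i)} $F(U)$ is $s$-connected, $\pi_iF(U)=0$ for $i>ps$, and $\pi_tF(U)=H_t(F(U))=H^n_c(U)$ naturally.

{\rm(ii)} There is a natural map $\Sigma\Gamma(U)\lo F(U)$ which is an isomorphism on $H_t$.

{\rm(iii)} A map from a bouquet to $F(U)$ which is an isomorphism on $H_t$ is $(ps+1)$-connected.
\end{proposition}

\begin{proof}
The double suspension of $U^+$ is equivalent to a wedge of $(n+2)$-spheres. Hence $\Gamma=\Gamma(U)$ is equivalent, as an infinite loop space, to $\Omega^\infty\Sigma^\infty Y$ for a finite wedge $Y$ of $s$-spheres, and $\pi_s\Gamma=H^n_c(U;\z)$ naturally.

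We claim that $H_i(\Omega\Sigma Y)\lo H_i(\Gamma)$ is onto for $i\le ps$. The James filtration of $\Omega\Sigma Y$ maps to the May filtration \cite{may} of $\Omega^\infty\Sigma^\infty Y$. On the $j$-th quotients this is the map from $Y^{\wedge j}$ to its homotopy orbits under the symmetric group. It is onto in homology for $j<p$, since $j!$ is a unit of $R$, and it is onto in degrees $\le js$ for every $j$. Since the James filtration splits in homology, the claim follows by induction on the filtration.

Thus, for $i\le ps$, the module $\tilde H_i(\Gamma)$ vanishes unless $i=js$, and then it is spanned by products of $j$ spherical classes of degree $s$. The $q$-th power map $\rho_q$ of $\Gamma$ is an H-map, so it multiplies such products by $q^j$. The matrix $(q^j)_{1\le q,j\le p-1}$ is invertible over $R$. Hence there are integers $a_1,\dots,a_{p-1}$ such that $\sum a_qq$ is a unit of $R$ and $\sum a_qq^j=0$ for $2\le j\le p-1$. Using the suspension coordinate, form the natural self-map $\sum a_q\Sigma\rho_q$ of $\Sigma\Gamma$. Let $\Theta$ be the $R$-localization of its mapping telescope and let $F(U)$ be the $ps$-th Postnikov section of $\Theta$. We use functorial models for both operations.

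The space $\Theta$ is simply connected, $H_t(\Theta)=H_t(\Sigma\Gamma)$, and $\tilde H_i(\Theta)=0$ for all other $i\le ps$. This proves (i) and (ii). Since $\Sigma\Omega\Sigma Y$ is a wedge of spheres, the claim also shows that $\pi_{ps+1}(\Theta)\lo H_{ps+1}(\Theta)$ is onto.

A map $W\lo F(U)$ as in (iii) lifts to $\Theta$. The pair $(\Theta,W)$ is $ps$-connected, and since $t<ps$ we have
$$\pi_{ps+1}(\Theta,W)=H_{ps+1}(\Theta,W)=H_{ps+1}(\Theta).$$
Therefore $\pi_{ps+1}(\Theta)$ maps onto $\pi_{ps+1}(\Theta,W)$. So $\pi_iW\lo\pi_i\Theta$ is an isomorphism for all $i\le ps$, which gives (iii).
\end{proof}

The next proposition is needed only when $m=ps+3$.

\begin{proposition}\label{white}
For a bouquet $W$, the group $\pi_{ps+1}(W)$ is generated by classes carried by single localized spheres of $W$ and by Whitehead products $[a,b]$ with $a\in\pi_t(W)$.
\end{proposition}

\begin{proof}
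We work $R$-locally. By Hilton's theorem \cite[Chapter XI]{wh}, it suffices to consider a class $w\circ\gamma$, where $w\in\pi_{js+1}(W)$ is an iterated Whitehead product of $j\ge2$ elements of $\pi_t(W)$ and $\gamma\in\pi_{ps+1}(\s^{js+1})$. The stem of $\gamma$ is at most $(p-2)s$.

We use two results of Serre \cite{se}. First, away from $2$, every homotopy class of an even-dimensional sphere has the form $\Sigma\gamma_1+[\iota,\iota]\circ\gamma_2$. Since $w\circ[\iota,\iota]=[w,w]$, we may assume that $\gamma$ is a class of an odd-dimensional sphere or the suspension of one. Second, at an odd prime $\ell$ the double suspension from $\s^{2u-1}$ to $\s^{2u+1}$ is onto in the stems $\le2u(\ell-1)-2$. For $u\ge\lceil s/2\rceil$ and $\ell\ge p$ this bound is at least $(p-2)s$. Hence $\gamma$ desuspends to $\s^s$, and in particular $\gamma=\Sigma^t\gamma'$ for a class $\gamma'$ of $\s^{(j-1)s}$.

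By the Jacobi identity $w$ is a sum of products $[a,w']$ with $a\in\pi_t(W)$. Composition with a suspension is additive, and $[a,w']\circ\Sigma^t\gamma'=\pm[a,w'\circ\Sigma\gamma']$, see \cite[Chapter X]{wh}.
\end{proof}

\begin{proposition}\label{cells}
Let $T$ be a connected CW-complex with finite skeleta and let $S\ne\emptyset$ be a finite subcomplex. Let $j\ge2$, suppose that $H_i(T,S)=0$ for $i<j$, and let $x_1,\dots,x_l\in H_j(T,S)$. Then there are a complex $L$, obtained from $T'=S\cup T^{(j-1)}$ by attaching finitely many $j$-cells, and a map $L\lo T$ fixed on $T'$, such that $H_*(L,S)$ is concentrated in degree $j$ and has a basis which is sent to $x_1,\dots,x_l$.
\end{proposition}

\begin{proof}
The module $H_*(T',S)$ is free and concentrated in degree $j-1$, and the sequence
$$0\lo H_j(T,S)\lo H_j(T,T')\lo H_{j-1}(T',S)\lo0$$
is exact. In the middle term take the $x_i$ together with lifts of a basis of the last term. After multiplication by units of $R$ these classes are integral. By the relative Hurewicz theorem they are then represented by maps $(\D^j,\partial\D^j)\lo(T,T')$. Attach the corresponding cells to $T'$.
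\end{proof}

The following is a relative form of Stallings' theorem on embeddings up to homotopy, cf.\ \cite{wall1}. A \emph{handlebody on $S$} is a collar on $S$, pinched along $\partial S$, with handles attached.

\begin{proposition}\label{embed}
Let $X$ be a compact $d$-manifold and let $S\subset\partial X$ be a compact $(d-1)$-manifold. Let $L$ be obtained from $S$ by attaching finitely many cells of $\dim\le j$, and let $g:L\lo X$ extend the inclusion of $S$. Assume that either

{\rm(i)} $2j<d$, or

{\rm(ii)} $d\ge6$, $j=\lceil d/2\rceil$, $X$ is connected and $g$ is $(2j-d+1)$-connected.

\noindent Then $g$ is homotopic rel $S$ to a homotopy equivalence onto a handlebody $H\subset X$ on $S$ with $H\cap\partial X=S$. Put $X'=\overline{X\sm H}$ and $S'=H\cap X'$. In case {\rm(ii)}, if $g$ is $u$-connected, then so is the pair $(X',S')$.
\end{proposition}

\begin{proof}
We realize the cells by handles one at a time, in the order of increasing dimension. Let $H$, $X'$ and $S'$ refer to the part already constructed. The next cell gives a map $(\D^i,\partial\D^i)\lo(X,H)$. It suffices to deform it to a proper embedding in $(X',S')$, missing $\partial X$, and to add a regular neighborhood of the image to $H$. If $2i<d$, this is done by general position.

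There remains the case (ii) with $i=j\ge3$. The handlebody $H$ is obtained from $S'$ by attaching cells of $\dim\ge d-j\ge3$. Hence $\pi_1S'=\pi_1H$ and $\pi_1X'=\pi_1X$. By excision in the universal covers, $(X',S')$ is as highly connected as $(X,H)$. This will also give the last assertion. Since the $2$-skeleton of $L$ is already realized, both pairs are $u$-connected for $u=2j-d+1\in\{1,2\}$. The pair $(H,S')$ is $(d-j-1)$-connected and $u+(d-j-1)=j$. So $\pi_j(X',S')\lo\pi_j(X,H)$ is onto by homotopy excision. Now apply (A) to $X'\sm\partial X$.
\end{proof}

The last proposition is our main geometric tool.

\begin{proposition}\label{split}
Let $k\ge1$ and let $M$ be a compact orientable manifold of dimension $d=k+t+1$. Let $\Lambda\subset\partial M$ be a non-empty compact polyhedron of $\dim\le k-1$ with $\tilde H_i(\Lambda)=0$ for $i\ne k-1$. Let $A$ be its regular neighborhood in $\partial M$ and put $A'=\overline{\partial M\sm A}$. Let $V$ and $W$ be bouquets and let $f:M\lo V\vee cW$ be a homology equivalence with $f(A)\subset cW$ and $f(A')\subset V\vee W$. Assume that
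\begin{itemize}
\item[$(*)$] $f_*:H_{t+1}(A,\partial A)\lo H_{t+1}(cW,W)$ is onto, and $H_t(W)$ and $\tilde H_{k-1}(\Lambda)$ have the same rank.
\end{itemize}
Then there are an acyclic compact polyhedron $P\subset M$ with $\dim P\le k$ and $P\cap\partial M=\Lambda$, a regular neighborhood $B$ of $P$ with $B\cap\partial M=A$, and a homology equivalence from $C=\overline{M\sm B}$ to $V\vee W$ which extends $f|A'$ and sends $B\cap C$ into $W$.
\end{proposition}

\begin{proof}
By compactness we may replace $V$ and $W$ by finite parts of their telescopes. We return to the whole telescopes at the end of the proof.

A \emph{splitting} is a decomposition of $M$ into $d$-manifolds $B$ and $C$ meeting along a proper hypersurface $S$, with $B\cap\partial M=A$ and $C\cap\partial M=A'$, together with a map which is homotopic to $f$ rel $\partial M$ and sends $B$, $C$, $S$ into
$$Y_B=cW,\qquad Y_C=V\vee W,\qquad Y_S=W$$
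respectively. We denote this map by $f$ again. A splitting is obtained by making $f$ transverse to the middle level of the cone and pushing that level down to $W$; the original boundary values are restored by homotopy extension.

\emph{Kernels.} For $X=B,C,S$ let $\kappa_i(X)=H_{i+1}(Y_X,X)$ be the relative homology of the map $X\lo Y_X$. We claim that
\begin{equation}\label{ker}
\kappa_i(B)=\tilde H_i(B),\qquad \kappa_i(S)=\kappa_i(B)\oplus\kappa_i(C),\qquad \kappa_i(C)\cong\tilde H^{d-1-i}(B).
\end{equation}
The first formula is clear. The second is the Mayer--Vietoris sequence, since $f$ is a homology equivalence on $M$. For the same reason, excision gives a long exact sequence
$$\cdots\lo\kappa_i(C)\lo H_{i+1}(B,S)\stackrel{f_*}{\lo}H_{i+1}(cW,W)\lo\cdots .$$
By duality $H_{i+1}(B,S)=H^{d-1-i}(B,A)$, and the map $H_{t+1}(A,\partial A)\lo H_{t+1}(B,S)$ corresponds to the coboundary $\delta:H^{k-1}(A)\lo H^k(B,A)$. By $(*)$, the composite $f_*\delta:\tilde H^{k-1}(A)\lo H_{t+1}(cW,W)$ is an epimorphism of free modules of the same rank, hence an isomorphism. So $f_*$ is onto, $\delta$ is injective on $\tilde H^*(A)$, and $\ker f_*\cong{\rm coker}\,\delta=\tilde H^*(B)$. This proves (\ref{ker}).

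In particular $C\lo V\vee W$ is a homology equivalence if and only if $B$ is acyclic. It therefore suffices to find a splitting in which $B$ is a regular neighborhood of a polyhedron $P$ as in the statement.

\emph{Exchanges.} Suppose that $\kappa_i(B)=\kappa_i(C)=0$ for $i<j$. Let $X$ be one of $B$, $C$ and let $X^*$ be the other. Let $T$ be the homotopy pullback of $X\lo Y_X\longleftarrow W$. The homotopy fiber of $T\lo X$ is that of $W\lo Y_X$, a map of simply connected finite complexes. So this fiber is connected and has finite skeleta up to homotopy. We may thus regard $T$ as a complex with finite skeleta, and the canonical map $S\lo T$ as an inclusion.

The maps $T\lo W$ and $X\lo Y_X$ have simply connected targets and the same homotopy fiber. By the Serre spectral sequence this fiber has no reduced homology below degree $j$, and $H_{i+1}(W,T)\lo\kappa_i(X)$ is an isomorphism for $i\le j$. The exact sequence of $S\lo T\lo W$ and (\ref{ker}) now show that
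\begin{equation}\label{onto}
H_i(T,S)=0\text{ for }i\le j,\quad\text{and}\quad H_{j+1}(T,S)\lo\kappa_j(S)\lo\kappa_j(X^*)\text{ is onto.}
\end{equation}

Let $L=S\cup T^{(j+1)}$, or let $L\lo T$ be given by Proposition \ref{cells} in degree $j+1$. In both cases $H_*(L,S)$ is free and concentrated in degree $j+1$. Suppose that Proposition \ref{embed} applies to $L\lo X$ and yields $H\subset X$. The inclusion of $H$ lifts to $T$ rel $S$, so $f|H$ can be deformed in $Y_X$ into $W$ rel $S$. Transferring $H$ from $X$ to $X^*$ we get a new splitting, with parts $X^*\cup H$ and $X'=\overline{X\sm H}$. There are exact sequences
\begin{gather}
H_{i+1}(L,S)\lo\kappa_i(X^*)\lo\kappa_i(X^*\cup H)\lo H_i(L,S)\lo\kappa_{i-1}(X^*),\label{gain}\\
H^{d-1-i}(L,S)\lo\kappa_i(X')\lo\kappa_i(X),\label{loss}
\end{gather}
where in (\ref{loss}) we used excision and duality in $H$.

Say that a splitting has \emph{type} $(a,b)$ if $\kappa_i(B)=0$ for $i<a$ and $\kappa_i(C)=0$ for $i<b$. Every splitting has type $(0,0)$. By (\ref{onto})--(\ref{loss}), exchanges with $L=S\cup T^{(j+1)}$ lead through the types
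$$(0,0),\ (1,0),\ (1,1),\ (2,1),\ (2,2),\ \dots$$
as long as the new type $(a,b)$ satisfies $a+b\le d-1$ and Proposition \ref{embed} applies. The cells used to reach the type $(a,b)$ have $\dim\le a$. So that proposition applies if $2a<d$. It also applies if $2a=d\ge6$, because then $X$ is connected and $L\lo X$ is $1$-connected.

\emph{The case $k>t$.} Here $d\ge2t+2\ge6$, and we can reach the type $(a,b)$ with $a=\lfloor d/2\rfloor$ and $b=d-1-a\ge t$. By (\ref{ker}), $\kappa_*(C)$ is concentrated in degree $b$. The module $\kappa_b(C)=\tilde H^a(B)$ is free, since $\tilde H_{a-1}(B)=0$.

Make one more exchange, with $j=b$ and $X=B$. Use Proposition \ref{cells} and (\ref{onto}) to choose $L$ so that $H_{b+1}(L,S)\lo\kappa_b(C)$ is an isomorphism. Now $T\simeq B\times W$ and $L\lo T$ is $b$-connected. So $L\lo B$ is $t$-connected, and case (ii) of Proposition \ref{embed} applies. For the new splitting $\kappa_*(C)=0$ by (\ref{gain}), so $B$ is acyclic. Moreover $(B,S)$ is $t$-connected.

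Since $t\le d-4$, theorem (B), read in the opposite direction, shows that $B$ is a handlebody on $A$ with handles of index $\le d-t-1=k$. A collar on $A$ is a regular neighborhood of $\Lambda$ in $M$. Extend the cores of the handles, one after another, along the mapping cylinder lines of the regular neighborhood already obtained. This represents $B$ as a regular neighborhood of a polyhedron $P$ with $\dim P\le k$ and $P\cap\partial M=\Lambda$.

\emph{The case $k\le t$.} Here $2k<d$. For a splitting let $J$ be the image of
$$f^*:H^{t+1}(cW,W)\lo H^{t+1}(B,S)=H_k(B,A)=H_k(B,\Lambda).$$
The dual of $(*)$ shows that the boundary map $J\lo\tilde H_{k-1}(\Lambda)$ is an isomorphism. We first find a splitting with $\tilde H_i(B)=0$ for $i<k$, and an acyclic polyhedron $P\subset B\sm S$ with $\dim P\le k$ and $P\cap\partial M=\Lambda$, such that $J$ maps to zero in $H_k(B,P)$.

If $k\ge2$, take a splitting of type $(k,k-1)$ and apply Proposition \ref{cells} to $(B,\Lambda)$ and a basis of $J$. The resulting $k$-dimensional complex is acyclic. Replace it by a polyhedron of $\dim\le k$ of the same homotopy type rel $\Lambda$, and embed that polyhedron by general position.

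If $k=1$, take a splitting of type $(1,1)$ and a tree $P\subset B\sm S$ with $P\cap\partial M=\Lambda$. Form $T$ for $j=1$ and $X=C$. Represent $L=S\cup T^{(2)}$ by a polyhedron and put $L\lo C$ in general position. Since $d\ge4$, the only singularities are finitely many double points. The image is homotopy equivalent to $L$ with an arc attached for each double point. The homotopy fiber of $T\lo C$ is connected, so the lift to $T$ extends over these arcs. We can therefore transfer a regular neighborhood $H$ of the image from $C$ to $B$, as in an exchange. By (\ref{onto}), the map $H_1(B)\lo H_1(B\cup H)$ is zero. Since $f(H)\subset W$, the new $J$ is the image of the old one. So it vanishes in $H_1(B\cup H,P)=H_1(B\cup H)$, as required.

Now let $B_1\subset B$ be a regular neighborhood of $P$ with $B_1\cap\partial M=A$ and $B_1\cap S=\partial A$, and put $D=\overline{B\sm B_1}$. Let $W$ be the whole telescope again, so that its homotopy groups are $R$-modules. The obstructions to extending $f|S$ to a map $D\lo W$ lie in
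$$H^{i+1}(D,S;\pi_iW)\cong H_{k+t-i}(B,P;\pi_iW),\qquad i\ge t.$$
These groups vanish for $i>t$. The obstruction for $i=t$ is the homomorphism $H^t(W)\lo H^t(S)\lo H^{t+1}(D,S)=H_k(B,P)$. Its image is the image of $J$, which is zero. So the extension exists. Extending it further to $B_1\lo cW$ rel $A$ we get the required splitting, with parts $B_1$ and $C\cup D$.
\end{proof}

\section{Proof of Theorem \ref{main}}

By Theorem \ref{levin} we may assume that $\dim X\le n$. If $2\in\cL$, then $m=2n+1$ and we take $Z=X$. Otherwise let $p=\min\cL$, or let $p$ be any odd prime $\ge n$ if $\cL=\emptyset$. Put $s=\lceil(n-1)/(p-1)\rceil$. Then we are in the setting of Section 2, with the same $m$, and $R\subset\zl$. So it suffices to construct an $R$-acyclic resolution.

We will embed $X$ in the limit of a sequence of finite complexes and imitate this sequence by nested manifolds in $\re^m$ cut into acyclic blocks. The essential step is the doubling of a vertex, carried out in (5)--(11). The markings introduced in (2) are what allows this step to be repeated indefinitely.

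\step{1} For a simplex $\sigma$ of a complex $K$ let $U_\sigma$ be its open star and $\hat\sigma$ its barycenter. Call $K$ \emph{admissible} if it is a finite $n$-dimensional flag complex and all $U_\sigma$ are admissible. Then the reduced homology of the link of $\sigma$ is concentrated in degree $n-\dim\sigma-1$ and has the same rank as $H^n_c(U_\sigma)$. We use two operations, each of which gives a complex $K'$ and a map $\pi:K'\lo K$.

The first is \emph{barycentric subdivision}, with $\pi$ the identity. For a simplex $\omega=(\sigma_0<\dots<\sigma_j)$ of $K'$, the inclusion $U_\omega\subset U_{\sigma_j}$ is an isomorphism on $H^*_c(\,\cdot\,;\z)$, since both groups are the local cohomology of $K$ at $\hat\omega$. So $K'$ is admissible.

The second is the \emph{doubling} of a vertex $v$. Here $K'$ consists of two copies of $K$ glued along $K\sm U_v$, and $\pi$ identifies the copies. Again $K'$ is a flag complex. An open star in $K'$ either is a copy of an open star in $K$, or retracts properly onto a copy of some $U_\sigma$ whose complement is a copy of $U_{v*\sigma}$. So $K'$ is admissible.

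\step{2} Let $K$ be admissible. A \emph{$K$-manifold} is a compact $m$-manifold $N\subset\re^m$ covered by subpolyhedra $N_v$, indexed by the vertices of $K$, such that the nerve of this cover is $K$ and for every $\sigma\in K$:
\begin{itemize}
\item the \emph{block} $N_\sigma=\bigcap_{v\in\sigma}N_v$ is an acyclic manifold of dimension $m-\dim\sigma$;
\item $E_\sigma=N_\sigma\cap\partial N$ is a manifold of dimension $m-\dim\sigma-1$;
\item $\partial N_\sigma=E_\sigma\cup\bigcup_{\tau>\sigma}N_\tau$ and $\partial E_\sigma=\bigcup_{\tau>\sigma}E_\tau$.
\end{itemize}
The blocks are orientable, by induction on $\dim\sigma$. A \emph{marking} of $N$ is a family of maps $\phi_\sigma:E_\sigma\lo F(U_\sigma)$ which commute with the maps $E_\tau\lo E_\sigma$ and $F(U_\tau)\lo F(U_\sigma)$, $\tau>\sigma$, and are isomorphisms on $H_t$ for $\dim\sigma=n$.

We will show that for either operation a marked $K$-manifold $N$ contains a marked $K'$-manifold $N'$ with the following property:
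\begin{itemize}
\item[$(\dagger)$] if $v'$ is a vertex of $K'$ and $z\in N'_{v'}$, then $z\in N_v$ and $\pi(U_{v'})\subset U_v$ for some vertex $v$ of $K$.
\end{itemize}
For a doubling, $N'$ will be an arbitrarily small derived neighborhood of a polyhedron of $\dim\le n$.

\step{3} To begin, let $K$ be a flag triangulation of the flat $n$-torus. Embed $N=K\times\D^{t+1}$ in $\re^m$ and put $N_\sigma=D_\sigma\times\D^{t+1}$, so that $E_\sigma=D_\sigma\times\s^t$. For $x\in K$ let $c_x:K\lo\s^n$ collapse the complement of the $\epsilon$-ball about $x$; these balls are identified with each other by translations. For small $\epsilon$ the formula $(x,y)\mapsto c_x(\cdot)\wedge y$ defines compatible maps $D_\sigma\times\s^s\lo\Gamma(U_\sigma)$. Suspend in the second variable and apply (ii) of Proposition \ref{functor}. This gives a marking, because for $\dim\sigma=n$ the map $\s^s\lo\Gamma(U_\sigma)$ generates $\pi_s$.

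\step{4} Let $K'$ be the barycentric subdivision of $K$. Triangulate $N$ so that all blocks are subcomplexes. For a simplex $\Delta$ of $N$ let $\sigma(\Delta)$ be the largest $\sigma$ with $\Delta\subset N_\sigma$. Sending $\hat\Delta$ to the barycenter of $\sigma(\Delta)$ defines a simplicial map $g$ from the barycentric subdivision of $N$ to $K'$, and $g^{-1}(D_\sigma)=N_\sigma$. The set $g^{-1}(U_\sigma)$ is the open simplicial neighborhood of the full subcomplex $N_\sigma$, so it deformation retracts to $N_\sigma$.

Put $N'=N$ and $N'_\omega=g^{-1}(D_\omega)$ for $\omega\in K'$. The conditions of (2) on dimensions and boundaries follow from (C), applied to $N$ and $\partial N$. Property $(\dagger)$ holds because $D_{\hat\sigma}\subset\bigcup_{v\in\sigma}D_v$. We claim that for $\omega=(\sigma_0<\dots<\sigma_j)$ the inclusion $N'_\omega\subset g^{-1}(U_{\sigma_j})$ is a homotopy equivalence.

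By (C) we may replace $N'_\omega$ by $g^{-1}(\hat\omega)$. For $j=0$ this is a deformation retract of $N_{\sigma_0}$ with a part of its boundary removed, and the claim follows. Let $j>0$ and $\omega'=(\sigma_1<\dots<\sigma_j)$. A point of $g^{-1}(\hat\omega)$ is the average of points $z_i\in g^{-1}(\hat\sigma_i)$ lying in a common simplex. Forgetting $z_0$ gives a map $g^{-1}(\hat\omega)\lo g^{-1}(\hat\omega')$, which is homotopic to the inclusion in $g^{-1}(U_{\sigma_j})$. Each of its fibers is the order complex of a poset
$$\{\Delta'>\Delta:\ \sigma(\Delta')=\sigma_0\},\qquad\text{where }\sigma(\Delta)=\sigma_1 .$$
Since $\Delta\subset\partial N_{\sigma_0}$, the link of $\Delta$ in $N_{\sigma_0}$ is a ball, and the fiber is a deformation retract of this ball with a part of its boundary removed. A map of compact polyhedra whose fibers are contractible polyhedra is a homotopy equivalence. So the claim follows by induction on $j$. In particular the blocks $N'_\omega$ are acyclic.

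The same argument in $\partial N$ shows that the inclusions
$$E'_\omega\subset\partial N\cap g^{-1}(U_{\sigma_j})\supset E_{\sigma_j}$$
are homotopy equivalences. Also $F(U_\omega)\lo F(U_{\sigma_j})$ is a weak equivalence, by (1) and Proposition \ref{functor}. A compatible family of maps defined on the $E'_\omega$ lifts, up to a compatible homotopy, through any compatible family of weak equivalences: use descending induction on $\dim\omega$ and work rel $\partial E'_\omega$. In this way we first obtain compatible homotopy equivalences $E'_\omega\lo E_{\sigma_j}$. Then we compose them with $\phi_{\sigma_j}$ and lift to $F(U_\omega)$. The result is a marking of $N'$.

\step{5} Now let $\pi:K'\lo K$ be a doubling. A simplex $\sigma\in K$ has one lift $\sigma_0$ or two lifts $\sigma_0,\sigma_1$, and $\pi^{-1}(U_\sigma)$ is the disjoint union of the stars $U_{\sigma_i}$. Write $F_\sigma=F(\pi^{-1}(U_\sigma))$. We have natural maps
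$$\pi^*:F(U_\sigma)\lo F_\sigma,\qquad\iota_i:F(U_{\sigma_i})\lo F_\sigma .$$
By induction on $k=n-\dim\sigma$ we construct the following objects.
\begin{itemize}
\item[(a)] Acyclic polyhedra $P_{\sigma_i}\subset N_\sigma$ of $\dim\le k$, with disjoint regular neighborhoods $N'_{\sigma_i}$ in $N_\sigma$, such that
$$P_{\sigma_i}\cap\partial N_\sigma=\Lambda_i:=\bigcup_{\tau>\sigma_i}P_\tau,\qquad N'_{\sigma_i}\cap\partial N_\sigma=A_i:=\bigcup_{\tau>\sigma_i}N'_\tau .$$
Let $E'_{\sigma_i}$ be the frontier of $N'_{\sigma_i}$ in $N_\sigma$, and let $C_\sigma$ be the closure of $N_\sigma\sm\bigcup_iN'_{\sigma_i}$.
\item[(b)] Maps $\phi'_{\sigma_i}:E'_{\sigma_i}\lo F(U_{\sigma_i})$ which are compatible with the earlier maps $\phi'$ and are isomorphisms on $H_t$ for $k=0$.
\item[(c)] If $\sigma$ is not a vertex, a map $\psi_\sigma:C_\sigma\lo F_\sigma$ which is compatible with the earlier maps $\psi$, equals $\pi^*\phi_\sigma$ on $E_\sigma$, and equals $\iota_i\phi'_{\sigma_i}$ on $E'_{\sigma_i}$.
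\end{itemize}

\step{6} Let $k=0$. Then $N_\sigma$ is a connected $(t+1)$-manifold with boundary $E_\sigma$. Let the $P_{\sigma_i}$ be distinct interior points and let the $N'_{\sigma_i}$ be small balls about them. We have $(\pi^*\phi_\sigma)_*[E_\sigma]=\sum_i\iota_{i*}y_i$, where $y_i$ generates $\pi_tF(U_{\sigma_i})\cong R$. Let $\phi'_{\sigma_i}$ represent $y_i$. The only obstruction to the existence of $\psi_\sigma$ lies in $H^{t+1}(C_\sigma,\partial C_\sigma;\pi_tF_\sigma)=H_t(F_\sigma)$. It is the image of $[\partial C_\sigma]$, which is zero.

\step{7} Let $k\ge1$. By (a), two of the sets $N'_\tau,N'_\rho$ already constructed meet in $N'_{\tau\cup\rho}$ if $\tau\cup\rho\in K'$, and are disjoint otherwise. The same is true for the $P_\tau$, and all these sets miss $\partial N$. By the Mayer--Vietoris spectral sequence, $\Lambda_i$ has the homology of the link of $\sigma_i$.

Triangulate $N$ so that the blocks and the $P_\tau$ are full subcomplexes. Apply the uniqueness theorem for regular neighborhoods block by block, in the order of the construction. It gives an isotopy which preserves the blocks, fixes the $P_\tau$ and $\partial N$, and carries each $N'_\tau$ onto a derived neighborhood of $P_\tau$ in $N_{\pi\tau}$, taken in one derived subdivision of $N$. Consequently the $A_i$ are disjoint regular neighborhoods of the $\Lambda_i$ in $\partial N_\sigma$, and $\partial A_i=\bigcup_{\tau>\sigma_i}E'_\tau$.

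The closure of the complement of the $A_i$ in $\partial N_\sigma$ is
$$Q=E_\sigma\cup\bigcup_{\tau>\sigma}C_\tau .$$
This is a manifold of dimension $k+t$. It is connected, since $\partial N_\sigma$ is a homology sphere and the $\Lambda_i$ have codimension $\ge3$ in it. The maps already constructed, together with $\pi^*\phi_\sigma$, give maps $\chi_i:\partial A_i\lo F(U_{\sigma_i})$ and $\psi:Q\lo F_\sigma$ with $\psi|\partial A_i=\iota_i\chi_i$.

\step{8} Choose bouquets $W_i$ and pointed maps $w_i:W_i\lo F(U_{\sigma_i})$ which are isomorphisms on $H_t$. If $\sigma$ has only one lift, let $W_1$ be a point and let $A_1$ be empty. The maps $\iota_iw_i$ define a map $w:W_0\vee W_1\lo F_\sigma$, which is also an isomorphism on $H_t$. By Proposition \ref{functor}, the maps $w_i$ and $w$ are $(ps+1)$-connected.

Since $\dim\partial A_i\le m-2\le ps+1$, there are maps $f_i:\partial A_i\lo W_i$ and homotopies $w_if_i\simeq\chi_i$. The module $H^n_c(U_{\sigma_i})$ is generated by the open $n$-simplexes. So (b) implies that
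\begin{itemize}
\item[$(\ddagger)$] the restrictions of $f_i$ to the spheres $E'_\tau$, where $\tau>\sigma_i$ and $\dim\tau=n$, generate the $R$-module $\pi_t(W_i)=H_t(W_i)$.
\end{itemize}
If $\dim Q\le ps+1$, the $f_i$ extend to a map $f:Q\lo W_0\vee W_1$, and the chosen homotopies extend to a homotopy $wf\simeq\psi$.

\step{9} Suppose that $\dim Q>ps+1$. Then $\sigma$ is a vertex, $m=ps+3$, $\dim Q=n+t=ps+2$ and $n\ge3$. Nothing is required in (c), so we do not need a homotopy $wf\simeq\psi$. We show that an extension $f$ still exists for a suitable choice of the $f_i$.

The complement of an open ball in the connected manifold $Q$ has homotopy dimension $\le ps+1$ relative to $\partial Q$. So the argument of (8) defines $f$ on this complement. The boundary of the ball gives an obstruction $o\in\pi_{ps+1}(W_0\vee W_1)$. We can change $o$ in two ways. Each creates a second hole, which we then join to the first along an arc, so that the two obstructions add.

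First, we can alter $f_i$ on a small disk in $\partial A_i$ by any element of $\pi_{ps+1}(W_i)$, making a hole next to the disk. This changes $o$ by that element, up to sign. It preserves the homotopy class of $w_if_i$, because $\pi_{ps+1}F(U_{\sigma_i})=0$.

Second, let $a$ be one of the generators in $(\ddagger)$ and let $b\in\pi_n(W_0\vee W_1)$. The corresponding sphere $E'_\tau$ has a parallel copy in the interior of $Q$. This copy lies in a ball in $\partial N_\sigma$ and has codimension $n\ge3$. So it is unknotted there and has a neighborhood $\s^t\times\D^n$ in $Q$. We may assume that this neighborhood misses the hole and that $f$ is on it the projection to $\s^t$ followed by $a$. Remove a ball from the neighborhood and replace $f$ by
$$(\s^t\times\D^n)\sm{\rm ball}\lo(\s^t\times\s^n)\sm{\rm ball}\lo\s^t\vee\s^n\stackrel{a\vee b}{\lo}W_0\vee W_1 ,$$
where the middle map is a retraction. This does not affect $f$ on $\s^t\times\partial\D^n$, and it changes $o$ by $\pm[a,b]$.

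By Proposition \ref{white} and $(\ddagger)$, finitely many such changes make $o=0$. Then $f$ extends over $Q$.

\step{10} Extend $f$ over $\partial N_\sigma$ by maps $A_i\lo cW_i$. Each sphere $E'_\tau$ in $(\ddagger)$ bounds the ball $N'_\tau\subset A_i$. Hence $H_{t+1}(A_i,\partial A_i)\lo H_{t+1}(cW_i,W_i)$ is onto. By (1) and (7), $H_t(W_i)$ and $\tilde H_{k-1}(\Lambda_i)$ have the same rank. So condition $(*)$ of Proposition \ref{split} holds for each $i$.

Let $\rho$ collapse $cW_1$ to the base point. Extend $\rho f$ to a map $N_\sigma\lo cW_0$, which is a homology equivalence since $N_\sigma$ is acyclic. Apply Proposition \ref{split} with $\Lambda=\Lambda_0$, $W=W_0$ and $V$ a point. We obtain $P_{\sigma_0}$, $N'_{\sigma_0}$ and a homology equivalence
$$h:M=\overline{N_\sigma\sm N'_{\sigma_0}}\lo W_0$$
which equals $\rho f$ on $Q\cup A_1$.

If there is a second lift, consider the map $\partial M\lo W_0\vee cW_1$ given by $f$ on $Q\cup A_1$ and by $h$ on $E'_{\sigma_0}$. It is homotopic to $h|\partial M$, so it extends to a homology equivalence $M\lo W_0\vee cW_1$. Apply Proposition \ref{split} again, with $\Lambda=\Lambda_1$, $W=W_1$ and $V=W_0$, to get $P_{\sigma_1}$ and $N'_{\sigma_1}$.

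In either case (a) holds, and $f|Q$ has been extended to a map $f':C_\sigma\lo W_0\vee W_1$ with $f'(E'_{\sigma_i})\subset W_i$. Extend the homotopy $w_if_i\simeq\chi_i$ over $E'_{\sigma_i}$, starting from $w_if'$, and let $\phi'_{\sigma_i}$ be its end. If $\sigma$ is not a vertex, these homotopies and the homotopy $wf\simeq\psi$ form a homotopy of $wf'|\partial C_\sigma$. Extend it over $C_\sigma$ and let $\psi_\sigma$ be its end. This gives (b) and (c) and completes the induction.

\step{11} Put $P=\bigcup P_\tau$ and $N'=\bigcup N'_\tau$. Then $\dim P\le n$. After an isotopy as in (7), $N'$ is a derived neighborhood of $P$ in the interior of $N$, as small as we please. The sets $N'_\tau$ make it a $K'$-manifold with $N'_\tau\cap\partial N'=E'_\tau$. The maps $\phi'_\tau$, transported by the isotopy, form a marking. Property $(\dagger)$ holds with $v=\pi(v')$. This proves the assertions made in (2).

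\step{12} We now construct a sequence $K_0\longleftarrow K_1\longleftarrow\cdots$ of subdivisions and doublings, together with compatible maps $h_i:X\lo K_i$. Let $K_0$ be the torus of (3). By Hurewicz's theorem a compactum of $\dim\le n$ has a light map (a map with totally disconnected fibers) to the $n$-cube. So there is a light map $h_0:X\lo K_0$. All its lifts are light as well.

Fix a sequence of pairs of disjoint closed subsets of $X$ such that any two distinct points lie in different sets of some pair. Suppose that $h_i$ is constructed and let $(X^0,X^1)$ be the next pair. Subdivide $K_i$ at least once, and so many times that no component of the preimage of a closed star $\overline{U_v}$ meets both $X^0$ and $X^1$. This is possible since $h_i$ is light. Then $h_i^{-1}(\overline{U_v})$ is a disjoint union of two closed sets, the first missing $X^1$ and the second missing $X^0$. Double each vertex $v$ of this subdivision in turn. Lift $h_i$ by assigning the barycentric coordinate of $v$ to the first copy of $v$ on the first set and to the second copy on the second set. The lift is continuous and sends $X^0$ and $X^1$ to disjoint subcomplexes.

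Thus the maps $h_i$ embed $X$ in $K_\infty=\varprojlim K_i$. For fixed $i$, the diameters of the images in $K_i$ of the simplexes of $K_j$ tend to zero as $j\to\infty$.

\step{13} Construct marked $K_i$-manifolds $N^0\supset N^1\supset\cdots$ satisfying $(\dagger)$. When $K_i$ is obtained by a doubling, choose $N^i$ so that it retracts to a polyhedron of $\dim\le n$ by a map moving points less than $1/i$. Then $Z_\infty=\bigcap N^i\subset\re^m$ has $\dim\le n$.

Consider the closed sets $\Phi_i=\bigcup_vN^i_v\times\overline{U_v}\subset N^i\times K_i$. By $(\dagger)$, the map ${\rm id}\times\pi$ sends $\Phi_{i+1}$ into $\Phi_i$. So by compactness, for every $z\in Z_\infty$ there is $x=(x_i)\in K_\infty$ such that $(z,x_i)\in\Phi_i$ for all $i$. The vertices $v$ with $z\in N^i_v$ span a simplex, so $x$ is unique by the last statement of (12). Put $r(z)=x$. The map $r:Z_\infty\lo K_\infty$ has a closed graph and hence is continuous.

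The fiber $r^{-1}(x)$ is the intersection of the decreasing sequence of polyhedra
$$\bigcup\{N^i_v:\ x_i\in\overline{U_v}\},\qquad i=0,1,2,\dots$$
The vertices occurring in this union are those of the closed star of the carrier of $x_i$. Since $K_i$ is a flag complex, this star is a full subcomplex, and so it is the nerve of the union. The star is contractible and the blocks are acyclic, so the union is acyclic. By continuity of \v Cech cohomology, $r^{-1}(x)$ is non-empty and acyclic.

The restriction of $r$ to $Z=r^{-1}(X)$ satisfies the conclusions of the theorem.\qed

\section{Proof of Theorem \ref{sharp}}

We prove (i) in steps (1)--(5) and (ii) in step (6). In (1)--(5) the prime $p$ is arbitrary, the coefficients are $\z_p$, and $G$ is the group of cyclic permutations of $p$ coordinates.

Suppose that $r:Z\lo K$ is a $\z_p$-acyclic resolution with $Z\subset\re^m$ and $m<m(n,p)$. We may assume that $m=m(n,p)-1$ and that $Z$ lies in the open unit ball. Put $q=m-2$. Then
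\begin{equation}\label{range}
q=n+s\quad\text{with}\quad s\ge0\quad\text{and}\quad(p-1)s\le n-2 .
\end{equation}
Let $D\subset K^p$ be the union of the products of $p$ pairwise disjoint simplexes of $K$.

\step{1} \emph{$H^i(D)=0$ unless $n$ divides $i$.}

For $b\le p$ let $J_b$ be the $b$-fold deleted join of $K$. Its simplexes are the $b$-tuples of pairwise disjoint, possibly empty, simplexes of $K$. It is the join of $n+1$ copies of the chessboard complex on a $(2p-1)\times b$ board. That complex has dimension $b-1$, and it is $(b-2)$-connected because $2p-1\ge2b-1$, see \cite{blvz}. So the reduced homology of $J_b$ is concentrated in degree $b(n+1)-1$.

For $a+b\le p$ let $C(a,b)$ be the quotient of the augmented chain complex of $J_{a+b}$ by the tuples having an empty entry among the first $a$. We grade it by the sum of the dimensions of the entries, with $\dim\emptyset=-1$. The homology of $C(0,b)$ is then concentrated in degree $bn$. The tuples whose entry number $a+1$ is empty span a subcomplex of $C(a,b)$. It is a copy of $C(a,b-1)$ shifted down by one, and the quotient is $C(a+1,b-1)$. So there is an exact sequence
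$$H_i(C(a,b))\lo H_i(C(a+1,b-1))\lo H_i(C(a,b-1)).$$
By induction on $a$, the homology of each $C(a,b)$ lies in degrees divisible by $n$. Finally, $C(p,0)$ is isomorphic to the cellular chain complex of $D$.

\step{2} \emph{$H^i(BG)\lo H^i_G(D)$ is injective for $i\le pn$.}

The join coordinates give an equivariant map from $J_p$ to the $(p-1)$-simplex, and $D$ is the preimage of the barycenter. So $J_p\sm D$ maps equivariantly to a free $G$-sphere of dimension $p-2$. Hence a generator $y\in H^{p-1}(BG)$ vanishes on $J_p\sm D$. If $x\in H^i(BG)$ vanishes on $D$, then it vanishes on a neighborhood of $D$, and so $xy$ vanishes on $J_p$. By the connectivity of $J_p$, the map $H^j(BG)\lo H^j_G(J_p)$ is injective for $j\le pn+p-1$. So $xy=0$, and $x=0$ since $y$ is not a zero divisor.

\step{3} The preimage $D'$ of $D$ in $Z^p$ consists of $p$-tuples of distinct points. The map $D'\lo D$ is $\z_p$-acyclic, so it is an isomorphism in ordinary and equivariant \v Cech cohomology. Let $O$ run over the invariant open neighborhoods of $D'$ in the configuration space of $p$ points in the open unit ball. From now on, all cohomology groups and spectral sequences involving $O$ are direct limits over $O$. Thus $H^*(O)=H^*(D)$ and $H^*_G(O)=H^*_G(D)$.

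Fix a base point on the unit sphere $\s^{q+1}\subset\re^m$. Let $Y\lo O$ be the bundle whose fiber over $(x_1,\dots,x_p)$ is the loop space of $\re^m\sm\{x_1,\dots,x_p\}$. Identify $O$ with the section of constant loops. The group $G$ acts on $Y$ by permuting the $x_i$ and keeping the loop.

The fiber is the loop space of a wedge of $p$ spheres of dimension $q+1$, so its homology is a tensor algebra on $p$ generators of degree $q$. The bundle is defined over the whole configuration space, which is simply connected. Hence the Serre spectral sequence for $H^*(Y,O)$ has non-zero terms only of the form
$$E_2^{a,jq}=H^a(D)\otimes V^{\otimes j},\qquad j\ge1,$$
where $V$ is the regular representation of $G$. All these terms are free $\z_p[G]$-modules.

\step{4} A differential between non-zero rows which starts in total degree $\le pq$ lowers $j$ by some $l$ with $1\le l\le p-1$. It raises $a$ by $lq+1=ln+(ls+1)$. By (\ref{range}) we have $1\le ls+1\le n-1$. So by (1) all such differentials vanish, and $H^i(Y,O)$ is a free $\z_p[G]$-module for every $i\le pq$.

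By the Cartan--Leray spectral sequence, $H^{pq}_G(Y,O)$ therefore injects into the invariants of $H^{pq}(Y,O)$. Every invariant element of a free module is a norm. Consequently every element of $H^{pq}_G(Y,O)$ is the transfer of an element of $H^{pq}(Y,O)$.

\step{5} The radial projection from $x_i$ retracts $\re^m\sm\{x_i\}$ onto the unit sphere. Applying it to loops, and composing with a map representing the generator of $H^q(\Omega\s^{q+1})$, we get maps $u_i:Y\lo K(\z_p,q)$. Together they form an equivariant map $(Y,O)\lo(K(\z_p,q)^p,*)$. Let $\alpha\in H^{pq}_G(Y,O)$ be the pullback of Steenrod's equivariant $p$-th power of the fundamental class.

The standard map $\s^q\lo\Omega\s^{q+1}$ gives an equivariant map $O\times(\s^q,*)\lo(Y,O)$. Its composite with each $u_i$ is the projection to $\s^q$ followed by one and the same map, which represents a generator $\iota\in H^q(\s^q,*)$. The restriction of the equivariant $p$-th power of $\iota$ to the diagonal is $e\times\iota$ with $0\ne e\in H^{(p-1)q}(BG)$, see \cite[Chapter VII]{st}. So $\alpha$ pulls back to $e\times\iota$. By (4), the image of $e$ in $H^*_G(D)$ is then the transfer ${\rm tr}\,\beta$ of some $\beta\in H^*(D)$.

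Let $z$ generate $H^1(BG)$. It restricts to zero in $H^1(D)$, so $z\cdot{\rm tr}\,\beta=0$. Thus $ze$ vanishes in $H^*_G(D)$. But $ze\ne0$ in $H^*(BG)$, and by (\ref{range}) its degree is $(p-1)q+1<pn$. This contradicts (2) and proves (i).

\step{6} Now the coefficients are $\q$. Let $K$ be obtained from $\s^{n-1}\vee\s^{n-1}$ by attaching four $n$-cells with degrees $(1,0)$, $(0,1)$, $(1,1)$, $(1,-1)$. Let $K_i$ be $K$ without the $i$-th open cell. The space $H^n(K)$ has generators $e_1,\dots,e_4$ and relations $e_1+e_3+e_4=0$ and $e_2+e_3-e_4=0$. So it is a plane, and the kernels $\q e_i$ of the restrictions to the $K_i$ are four distinct lines.

Suppose that $r:Z\lo K$ is a $\q$-acyclic resolution with $Z\subset\s^{n+1}$. By the Vietoris--Begle theorem and Alexander duality, these restrictions are the maps
$$\tilde H_0(\s^{n+1}\sm Z)\lo\tilde H_0(\s^{n+1}\sm r^{-1}(K_i))$$
induced by inclusion. So $\s^{n+1}\sm Z$ has three components, and each kernel is spanned by the difference of two of them. There are only three such lines. This contradiction proves (ii).\qed

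\end{document}
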